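\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\begin{document}

\title{Rigorous growth exponents and Hausdorff dimensions for diffusion limited aggregation with power-law particle radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ossadnik, Lam and Sander [Phys. Rev. E {\bf 49}, R1788 (1994)] argued that diffusion limited aggregation (DLA) of balls whose radii have a broad power-law tail of index $\mu$ grows with exponent $1/\mu$. We prove this for $\mu\le 3/2$ in the plane and for $\mu\le d-1$ in dimension $d\ge3$. Below these thresholds, the ratio of the cluster radius to the largest particle radius has an exponential tail, uniformly in the number of particles. In the plane we also determine the geometry at smaller scales. For $\mu<3/2$, every subsequential scaling limit of the cluster surface has Hausdorff and box dimension $\max\{1,\mu\}$, and the limiting distribution of the particles has the same local dimension. There is thus a second transition, at $\mu=1$, which the mass-radius relation does not detect.
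\end{abstract}

\maketitle

Diffusion limited aggregation (DLA) \cite{WS} has a measured fractal dimension $D_{DLA}\simeq1.71$ in the plane, but little about it has been proved. The best known upper bound on the radius of $N$ particles is Kesten's $N^{2/(d+1)}$, with a logarithmic factor when $d=3$ \cite{Kesten,LS}. No lower bound of larger order than the trivial $N^{1/d}$ is known; see the recent account in Ref.~\cite{DJ}. Exact exponents have been obtained for other dynamics, such as one dimensional DLA with long jumps \cite{AABK} and ballistic deposition of heavy-tailed blocks \cite{CDS}.

In this work we study the variant of Ossadnik, Lam and Sander \cite{OLS}, in which the walkers are Brownian and their radii have a power-law tail of index $\mu$. They predicted that the radius grows as $N^{1/\mu}$ whenever $\mu<D_{DLA}$. The largest particle gives the lower bound. Their upper bound is a scaling argument, which assumes that the many small particles do not change the exponent. We know of no proof of it beyond the elementary case $\mu\le1$, where one can add up the diameters.

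We prove the prediction in an explicit range of $\mu$ in every dimension, in a sharper form and with no hypothesis on ordinary DLA. For $d\ge4$ this range includes $(d+1)/2<\mu\le d-1$, where even the condition $\mu\le D_{DLA}$ rests on the heuristic bound of Ball and Witten \cite{BW}. We then go beyond mass-radius scaling and compute the box, Hausdorff and local dimensions of the planar aggregate. Our method does not reach the planar window $3/2<\mu<D_{DLA}$.

The model is defined in $\mathbb R^d$, $d\ge2$. The seed is the unit ball, with center $x_0=0$ and radius $r_0=1$. The radii $r_1,r_2,\dots$ are independent, with
\begin{equation}\label{tail}
\PP(r_n>u)=u^{-\mu},\qquad u\ge1 .
\end{equation}
Write $B(z,u)$ for a closed ball and $A_n=\bigcup_{i\le n}B(x_i,r_i)$ for the cluster. For a compact set $K$, let $K^r$ be its closed $r$-neighborhood and $\omega_K$ its harmonic measure from infinity. Given the history $\FF_{n-1}$ and the fresh radius $r_n$, the center $x_n$ has law $\omega_K$ with $K=A_{n-1}^{r_n}$. Thus, for $d\ge3$, a walker that escapes is launched again with the same radius. Each new particle touches an earlier one, and we choose one such particle as its parent. We set
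\[
R_N=\max_{z\in A_N}|z|,\qquad \rho_N=\max_{1\le n\le N}r_n,\qquad L=N^{1/\mu},
\]
and
\[
\kappa=\begin{cases}1/2 & d=2\\ d-2 & d\ge3,\end{cases}
\qquad\qquad \mu_d=1+\kappa .
\]
The positive constants $c,C$ may change from line to line and never depend on $N$ or on a length scale. We write $X_N\asymp Y_N$ when $X_N/Y_N$ and its inverse are both bounded in probability. Standard facts on maxima of independent variables give $\rho_N\asymp L$, and $\log\rho_N/\log N\to1/\mu$ almost surely.

We first examine the radius. Clearly $R_N\ge\rho_N$. We will show that \emph{for $0<\mu<\mu_d$, all $N\ge1$ and all $k>0$,}
\begin{equation}\label{main}
\PP(R_N>k\rho_N)\le Ce^{-ck},
\end{equation}
\emph{and that for $0<\mu\le\mu_d$, almost surely,}
\begin{equation}\label{exponent}
\lim_{N\to\infty}\frac{\log R_N}{\log N}=\frac1\mu .
\end{equation}

The idea is as follows. In a cluster of size $s$, a ball of radius $u$ receives at most a fraction $(u/s)^\kappa$ of the walkers. It therefore waits for about $\tau(u)=u^{\mu-\kappa}s^\kappa$ steps, or longer, before it receives a particle of its own size. When $\mu-\kappa<1$ we have $\tau(\Lambda u)\ll\Lambda\tau(u)$ for large $\Lambda$. Advancing by $\Lambda$ steps of length $u$ is then slower than waiting for one particle of size $\Lambda u$, and an induction over scales shows that the small particles cannot take over. The counting of paths goes back to Kesten \cite{Kesten}. The induction is modeled on Gou\'er\'e's treatment of Boolean percolation \cite{Gouere}, with the order of arrival replacing spatial independence. A similar competition governs the superlinear regime of long-range first-passage percolation \cite{CD}.

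The detailed argument starts from three standard estimates on harmonic measure. In the plane we use Beurling's estimate \cite{Lawler}: if a compact connected set $K$ meets two concentric circles of radii $u<s$, then Brownian motion started on either circle reaches the other, without having hit $K$ earlier, with probability at most $C(u/s)^{1/2}$. The inward version follows from the outward one by inversion. Let $q_K(y,s)$ be the probability that a walker from infinity reaches $B(y,s)$ without having hit $K$ earlier. If $K$ is connected and has a point at distance at least $s$ from $y$, the strong Markov property gives
\begin{equation}\label{beurling}
\omega_K(B(y,u))\le C(u/s)^{1/2}q_K(y,s),\qquad u\le s .
\end{equation}
If $K$ is connected and meets both $B(y,s)$ and the exterior of $B(y,2s)$, then
\begin{equation}\label{loop}
q_K(y,s)\le C\,\omega_K(B(y,2s)).
\end{equation}
Indeed, a walker on the inner circle has a fixed positive probability of closing a loop around the annulus before it leaves $B(y,2s)$, and such a loop meets $K$. Finally, in every dimension, a connected $K$ containing a ball of radius $s/2$ satisfies
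\begin{equation}\label{global}
\omega_K(B(y,u))\le C_1(u/s)^\kappa\qquad\text{for all $y$ and all $u>0$}.
\end{equation}
For $d=2$ this follows from Eq.~(\ref{beurling}). For $d\ge3$, $\omega_K$ is the normalized equilibrium measure $e_K$ \cite{MP}. The bound $\int|z-y|^{2-d}e_K(dz)\le1$ gives $e_K(B(y,u))\le u^{d-2}$, and the total mass of $e_K$ is at least $(s/2)^{d-2}$.

We now formulate the central estimate. For later use we allow any independent, identically distributed radii in $[1,\infty)$ such that
\begin{equation}\label{tailbound}
\PP(r_n>u)\le u^{-a}\quad(u>0),\qquad\text{where } 0<a<\mu_d .
\end{equation}
A \emph{chain} is a sequence of particles $n_1<\dots<n_\ell$ in which consecutive members touch. Its \emph{span} is $\max_i|x_{n_i}-x_{n_1}|$. Fix a length $s\ge1$, a Borel set $U$ and a stopping time $\sigma$. A \emph{clock} is a sequence of $\FF_{n-1}$-measurable variables $h_n\ge0$ such that, whenever $n>\sigma$,
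\begin{equation}\label{clock}
\PP\big(x_n\in U\cap B(y,u)\mid\FF_{n-1},r_n\big)\le h_n(u/s)^\kappa
\qquad\text{for all $y$ and all $u>0$}.
\end{equation}
We write $H(m,n)=h_{m+1}+\dots+h_n$.

The \emph{chain estimate} is the following statement. \emph{There is $\epsilon=\epsilon(d,a)>0$ such that, for every point $z$ and integer $k\ge1$, the conditional probability given $\FF_\sigma$ is at most $e^{-k}$ that some chain with centers in $U$ and radii at most $s$ satisfies}
\begin{equation}\label{chain}
n_1>\sigma,\qquad x_{n_1}\in B(z,s),\qquad \text{span}\ge7ks,\qquad H(\sigma,n_\ell)\le\epsilon ks^a .
\end{equation}

Throughout its proof, all chains have their centers in $U$. A \emph{$u$-crossing at $z$} is a chain with radii at most $u$, whose first center is in $B(z,u)$, and whose last center is the only one outside $B(z,2u)$. Its centers lie in $B(z,4u)$ and its span exceeds $u$. Every point is within $u$ of the lattice $(u/\sqrt d)\mathbb Z^d$, and a ball of radius $7u$ contains at most $C_0=C_0(d)$ lattice points. Put
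\[
p=(2eC_0)^{-2},\qquad \tau(u)=2\epsilon\,u^{a-\kappa}s^\kappa .
\]
We consider two assertions. Each is required for all $z$, all stopping times $\sigma'\ge\sigma$ and all integers $k\ge1$, and probabilities are conditional on $\FF_{\sigma'}$.
\begin{itemize}
\item[$S(u)$:] The probability of a $u$-crossing at $z$ with $n_1>\sigma'$ and $H(\sigma',n_\ell)\le\tau(u)$ is at most $p$.
\item[$S'(u)$:] The probability of a chain with radii at most $u$, $n_1>\sigma'$, $x_{n_1}\in B(z,u)$, span at least $7ku$ and $H(\sigma',n_\ell)\le k\tau(u)/2$ is at most $e^{-k}$.
\end{itemize}
The chain estimate follows from $S'(s)$.

We first show that $S(u)$ implies $S'(u)$. Take a chain as in $S'(u)$ and put $z_1=z$. Cut it just after its first center outside $B(z_1,2u)$. The next center is within $6u$ of $z_1$, hence within $u$ of a lattice point $z_2\in B(z_1,7u)$. Repeat with $z_2$, and so on. The first centers of successive pieces are at most $7u$ apart, and each piece stays within $5u$ of its first center. Since the span is at least $7ku$, we obtain $k$ successive $u$-crossings, at points $z_1,\dots,z_k$. There are at most $C_0^k$ possible sequences of points.

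Fix one sequence. Let $\sigma_0=\sigma'$, and let $\sigma_i$ be the first time at which a $u$-crossing at $z_i$ that starts after $\sigma_{i-1}$ is completed. By induction, the stopping time $\sigma_i$ is no later than the end of the $i$th piece. Hence $\sum_{i\le k}H(\sigma_{i-1},\sigma_i)\le k\tau(u)/2$, and at least $k/2$ of these terms are at most $\tau(u)$. For a specified set of such indices, successive conditioning and $S(u)$ bound the probability by $p^{k/2}$. The total probability is at most $C_0^k2^kp^{k/2}=e^{-k}$, as claimed.

Next we show that $S'(u)$ implies $S(\Lambda u)$, where $\Lambda=7k_0$ and $k_0$ is a large integer. Consider a $\Lambda u$-crossing at $z$ as in $S(\Lambda u)$. Suppose that it contains a radius larger than $u$. Then such a particle lands in $U\cap B(z,4\Lambda u)$ at a time $n>\sigma'$ with $H(\sigma',n)\le\tau(\Lambda u)$. The condition on $n$ is $\FF_{n-1}$-measurable. By Eqs.~(\ref{tailbound}) and (\ref{clock}), the expected number of these landings is at most
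\[
\tau(\Lambda u)\,(4\Lambda u/s)^\kappa\,u^{-a}=2\epsilon\,4^\kappa\Lambda^a .
\]
Suppose instead that all its radii are at most $u$. Its span exceeds $7k_0u$, and its first center is within $u$ of one of $C\Lambda^d$ lattice points. Because $a-\kappa<1$, for large $k_0$ we have
\[
\tau(\Lambda u)=\Lambda^{a-\kappa}\tau(u)\le k_0\tau(u)/2 .
\]
So $S'(u)$ bounds the probability of this case by $C\Lambda^de^{-k_0}$. We fix $k_0$ so large that this is at most $p/2$, and then $\epsilon$ so small that $2\epsilon4^\kappa\Lambda^a\le p/2$. This gives $S(\Lambda u)$.

For $u<1$ there are no particles of radius at most $u$, so $S(u)$ holds trivially. Starting from $u=s\Lambda^{-j}<1$ and applying the two implications alternately, we reach $S'(s)$. The chain estimate is proved.

We return to the distribution in Eq.~(\ref{tail}), and take $0<a\le\mu$ with $a<\mu_d$. Let $T(s)$ be the arrival time of the first particle with radius larger than $s$, and put $T_j=T(2^j)$. We claim that, for all integers $J,k\ge1$,
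\begin{equation}\label{epochs}
\PP\big(R_{T_J-1}>Y\big)\le Ce^{-ck},\qquad\text{where } Y=45k\theta\,2^J,\quad \theta=\lceil2^{J(\mu-a)}\rceil .
\end{equation}
For $0\le j<J$, call the possibly empty interval $T_j\le n<T_{j+1}$ the $j$th epoch. Set $s=2^{j+1}$ and $k_j=k\theta(J-j)$. All radii in the epoch are at most $s$, and $A_{T_j}$ contains a ball of radius $s/2$. By Eq.~(\ref{global}), $h_n=C_1$ is a clock for $\sigma=T_j$ and $U=\mathbb R^d$.

Cover $B(0,Y)$ by $C(k\theta2^{J-j})^d$ balls $B(z,s)$. Call the epoch bad if $C_1(T_{j+1}-T_j-1)>\epsilon k_js^a$, or if a chain as in Eq.~(\ref{chain}), with $k_j$ in place of $k$, starts in one of these balls. The first event has probability at most $\exp(-ck_js^{a-\mu})\le e^{-ck(J-j)}$. The second has probability at most $C(k\theta2^{J-j})^de^{-k_j}$. Summing over $j$ for large $k$, and increasing $C$ to cover small $k$, we find that some epoch is bad with probability at most $Ce^{-ck}$.

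Suppose that no epoch is bad. We show by induction on $j$ that
\begin{equation}\label{increment}
R_{T_{j+1}-1}\le R_{T_j-1}+11k_j2^{j+1}.
\end{equation}
We have $R_{T_0-1}=1$, and these increments add up to at most $44k\theta2^J$, so this will prove Eq.~(\ref{epochs}). The first particle of an epoch increases the radius by at most $2s$. Any later particle of the epoch, together with those of its ancestors that arrived after $T_j$, forms a chain whose first member touches $A_{T_j}$. The first center is within $R_{T_j-1}+3s$ of the origin, and this is at most $Y$ by the induction hypothesis. Since the epoch is not bad, the span is less than $7k_js$. The particle therefore lies within $R_{T_j-1}+(7k_j+4)s$ of the origin, which gives Eq.~(\ref{increment}).

To obtain Eq.~(\ref{main}), take $a=\mu$, so that $\theta=1$. The event $2^{J-1}<\rho_N\le2^J$ implies $R_N\le R_{T_J-1}$, and it has probability
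\[
\pi_J\le\min\{N2^{-(J-1)\mu},\ \exp(-N2^{-J\mu})\}.
\]
The sum $\sum_J\pi_J^{1/2}$ is bounded uniformly in $N$. The Cauchy-Schwarz inequality and Eq.~(\ref{epochs}) now give
\[
\PP(R_N>90k\rho_N)\le\sum_{J\ge1}\pi_J^{1/2}\,\PP(R_{T_J-1}>45k2^J)^{1/2}\le Ce^{-ck},
\]
which proves Eq.~(\ref{main}).

For general $a$, Eq.~(\ref{epochs}) with $k=J$ and the Borel-Cantelli lemma give $\limsup\log R_N/\log N\le(1+\mu-a)/\mu$ almost surely. Letting $a\uparrow\min\{\mu,\mu_d\}$ proves Eq.~(\ref{exponent}), including its endpoint. Some restriction on $\mu$ is necessary. The balls do not overlap, so $R_N\ge N^{1/d}$, and Eq.~(\ref{exponent}) fails for $\mu>d$.

We next compute the mass-radius dimension $D$. As in Ref.~\cite{OLS}, a particle has mass $m_n=r_n^{D_p}$, with $0\le D_p\le d$. The total mass and the radius of gyration are defined by
\[
M=\sum_{n=1}^Nm_n,\qquad MR_G^2=\sum_{n=1}^Nm_n\big(|x_n-x_{CM}|^2+gr_n^2\big),
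\]
where $x_{CM}$ is the center of mass and $g>0$ is fixed ($g=1/2$ for uniform disks). \emph{For $\mu<\mu_d$ we have $R_G\asymp L$, and $\log M/\log R_G$ converges in probability to}
\begin{equation}\label{D}
D=\begin{cases}\mu & D_p\le\mu\\ D_p & \mu<D_p .\end{cases}
\end{equation}
Since $R_G\le CR_N$, only the lower bound on $R_G$ and the size of $M$ need attention. If $D_p>\mu$, the masses have tail index $\mu/D_p<1$, so $M\asymp L^{D_p}$. The lower bound then follows from $R_G^2\ge g\rho_N^{D_p+2}/M$.

If $D_p\le\mu$, put $\bar m=\EE[r_1^{D_p};r_1\le L]$. This tends to a constant for $D_p<\mu$ and equals $\log N$ for $D_p=\mu$. In both cases $L^{D_p}=o(N\bar m)$. The particles with radius larger than $L$ therefore have negligible mass, and for the others $\EE\sum m_n^2\le NL^{D_p}\bar m=o(N^2\bar m^2)$. Chebyshev's inequality gives $M/(N\bar m)\to1$ in probability. For the same reason, the pairs $N/2<i<j\le N$ with $r_i,r_j\le L$ have total weight $\sum m_im_j=(1+o(1))(N\bar m)^2/8$.

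On the event $\rho_{\lfloor N/2\rfloor}\ge\eta L$, Eq.~(\ref{global}) shows that such a pair has $|x_j-x_i|\le\eta^2L$ with conditional probability at most $C\eta^\kappa$, given $\FF_{j-1}$ and $r_j$. By Markov's inequality, these close pairs have weight at most $(N\bar m)^2/16$, except on an event whose limiting probability vanishes as $\eta\to0$. The inequality $M^2R_G^2\ge\sum_{i<j}m_im_j|x_i-x_j|^2$ then gives $R_G\ge c\eta^2L$. This proves Eq.~(\ref{D}).

Equation (\ref{D}) compares clusters of different sizes and does not describe the interior of any one of them. We now determine that structure for $d=2$. Let $\Gamma_N$ be the surface of $A_N$, that is, the union of the boundary circles. Let $\NN_N(s)$ be the number of squares of a grid of side $s$ that meet it. We will show that \emph{for $1<\mu<3/2$ and all $1\le s\le L$,}
\begin{equation}\label{boxes}
c\,(L/s)^\mu\le\EE\,\NN_N(s)\le C\,(L/s)^\mu .
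\end{equation}
Put also $\nu_N=N^{-1}\sum_{n=1}^N\delta_{x_n/L}$. For $\mu<3/2$, Eq.~(\ref{main}) shows that the pairs $(\Gamma_N/L,\nu_N)$ are tight, for the Hausdorff metric on sets and weak convergence of measures. \emph{For $0<\mu<3/2$, every subsequential limit in law $(\Gamma,\nu)$ almost surely satisfies}
\begin{equation}\label{dim}
\dim_H\Gamma=\dim_{\rm box}\Gamma=\lim_{\delta\to0}\frac{\log\nu(B(x,\delta))}{\log\delta}
=\Delta\equiv\begin{cases}1 & \mu\le1\\ \mu & 1<\mu<3/2\end{cases}
\end{equation}
\emph{for $\nu$-almost every $x$.}

The upper bounds come from giving each square its own clock. All these clocks together advance at a bounded rate, because harmonic measure has total mass one. We will prove that, for any radii satisfying Eq.~(\ref{tailbound}) and any $s\ge1$,
\begin{equation}\label{cover}
\EE\,\NN_N(s)\le C\big(1+Ns^{-a}+N\,\EE[r_1/s;\ r_1>s]\big),
\end{equation}
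with $C$ depending only on $a$. Call a particle other than the seed small if its radius is at most $s$. Call a square occupied if it contains the center of a small particle by time $N$, and let $X\le N$ be the number of occupied squares. With
\[
W=1+\sum_{n\le N,\ r_n>s}r_n/s ,
\]
we have $\NN_N(s)\le C(X+W)$, so it suffices to bound $\EE X$.

Fix a large integer $k$ and put $\lambda=14k+7$. In this argument $C$ is independent of $k$. Let $Q'$ be a square whose center $z$ satisfies $|z|>2(\lambda+2)s$, and let $\sigma$ be the first time that a small particle has its center in $Q'$. Then
\begin{equation}\label{localclock}
h_n(Q')=C\,\omega_{A_{n-1}}\big(B(z,2(\lambda+2)s)\big)
\end{equation}
is a clock for $U=B(z,\lambda s)$. To see this, let $n>\sigma$ and $A=A_{n-1}$, so that $A$ joins $Q'$ to the origin. If $u<s$ and $B(y,u)$ meets $U$, then $B(y,s)\subset B(z,(\lambda+2)s)$. Equation (\ref{beurling}) gives, for every $r$,
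\[
\omega_{A^r}(B(y,u))\le C(u/s)^{1/2}q_{A^r}(y,s)\le C(u/s)^{1/2}q_A(z,(\lambda+2)s).
\]
For $u\ge s$ we use $\omega_{A^r}(U)\le q_A(z,(\lambda+2)s)$ instead. In both cases Eq.~(\ref{loop}) yields Eq.~(\ref{clock}).

Call $Q'$ heavy if $\sum_{n\le N}h_n(Q')>\epsilon ks^a$. The disks in Eq.~(\ref{localclock}) overlap at most $C\lambda^2$ times, so there are at most $C\lambda^2N/(\epsilon ks^a)$ heavy squares. Call $Q'$ fast if $\sigma\le N$ and a chain as in Eq.~(\ref{chain}) exists with its first center allowed anywhere in $B(z,3s)$. Covering this disk by disks of radius $s$, the chain estimate gives $\PP(Q'\text{ is fast})\le Ce^{-k}\PP(\sigma\le N)$. The expected number of fast squares is thus at most $Ce^{-k}\EE X$.

Now take an occupied square $Q$ and a small particle with center $x\in Q$. Follow its ancestors until the first one that either is not small or has its center at distance at least $(7k+2)s$ from $x$. If this ancestor is not small, then $Q$ is within $C\lambda s$ of the seed or of a circle of radius larger than $s$. There are at most $C\lambda^2W$ such squares. This count also covers all squares within $C\lambda s$ of the origin, which we may therefore ignore.

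Otherwise the ancestor is small, and its center lies in a square $Q'$ and within $(7k+4)s$ of $x$. Its descendants along the line to $x$ form a chain of small particles. This chain arrives after the time $\sigma$ of $Q'$, starts in $B(z,3s)$, has span at least $7ks$ and stays in $B(z,\lambda s)$. Hence $Q'$ is heavy or fast. Each $Q'$ accounts for at most $C\lambda^2$ squares $Q$, and so
\[
\EE X\le C\lambda^2\Big(\EE W+\frac{\lambda^2N}{\epsilon ks^a}+e^{-k}\,\EE X\Big).
\]
We choose $k$ with $C\lambda^2e^{-k}\le1/2$ and absorb the last term. This proves Eq.~(\ref{cover}).

For $1<\mu<3/2$, taking $a=\mu$ gives the upper bound in Eq.~(\ref{boxes}). A square meets at most $C$ circles of radius larger than $s$, since the disks do not overlap. There are $Ns^{-\mu}$ such circles on average, which gives the lower bound. As a by-product, for $\mu\ge3/2$ we may take any $1<a<3/2$ and $s=N^{1/a}$. The connected set $\Gamma_N$ meets at least $c(R_N-1)/s$ squares, so $\EE R_N\le N^{2/3+o(1)}$ for these narrower distributions.

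To bound the box dimension for all $\mu<3/2$, condition on $\rho_N\le tL$, with $t\ge1$. The radii remain independent and still satisfy Eq.~(\ref{tailbound}) with $a=\mu$. For $\delta\le1/2$ and $\delta L\ge1$, Eq.~(\ref{cover}) gives
\[
\EE[\NN_N(\delta L)\mid\rho_N\le tL]\le C\Big(\delta^{-\mu}+\delta^{-1}\int_\delta^tv^{-\mu}dv\Big)\le C_t\,\delta^{-\Delta}\log(1/\delta).
\]
Let $P_\delta(F)$ be the largest number of points of a compact set $F$ with mutual distances greater than $2\delta$. Then $P_\delta(\Gamma_N/L)\le\NN_N(\delta L)$. The function $P_\delta(F)\,\mathbf 1\{\max_F|z|<t\}$ is lower semicontinuous in $F$, and for $F=\Gamma_N/L$ it vanishes unless $\rho_N\le tL$. Its mean at $F=\Gamma$ is therefore at most $C_t\delta^{-\Delta}\log(1/\delta)$. Markov's inequality and the Borel-Cantelli lemma along dyadic $\delta$, followed by $t\to\infty$, show that the upper box dimension of $\Gamma$ is at most $\Delta$.

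The mean distance from a $\nu_N$-distributed point to $\Gamma_N/L$, truncated at one, is $\EE\min\{1,r_1/L\}\to0$. Hence $\nu(\Gamma)=1$. It remains to prove that, almost surely,
\begin{equation}\label{null}
\nu(F)=0\quad\text{for every Borel set $F$ with }\dim_HF<\Delta .
\end{equation}
Indeed, Eq.~(\ref{null}) gives $\dim_H\Gamma\ge\Delta$, and it is equivalent to the lower local dimension of $\nu$ being at least $\Delta$ almost everywhere. The upper local dimension is almost everywhere at most the upper box dimension of $\Gamma$ \cite{Falconer}.

Consider first $1<\mu<3/2$. The mechanism is that a square which attracts many walkers would also attract more large particles than it can hold. Fix $0<\beta<\mu$ and a small $\delta$, and take $N$ so large that $s=\delta L\ge2$. If $r_n\le s$, let $y_n$ be the point where the center of the $n$th walker first reaches $A_{n-1}^s$. If $r_n>s$, sample $y_n$ separately from $\omega_{A^s_{n-1}}$. We include these points in the history. Given the past, $y_n$ has law $\omega_{A^s_{n-1}}$ and is independent of $r_n$. Let $V_Q$ be the number of $n\le N$ for which $y_n$ lies in the square $Q$ of side $s$.

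Given the past and $y_n$, we have $s/2<r_n\le s$ with probability $(2^\mu-1)s^{-\mu}$. In that case $A_{n-1}^{r_n}$ contains a disk of radius $s/2$ centered at distance $s$ from $y_n$. The walker then stops within $2s$ of $y_n$ with probability at least $c$. At most $C$ particles of radius larger than $s/2$ can have their centers within $2s$ of $Q$. Hence, given the history up to any time, the expected number of later $y_n$ in $Q$ is at most $Cs^\mu$. Counting pairs gives
\begin{equation}\label{pairs}
\EE\sum_QV_Q^2\le CNs^\mu=CN^2\delta^\mu .
\end{equation}

Put $k=\delta^{-(\mu-\beta)/3}$. Call $n$ exceptional if $r_n>s$, or $n\le T(ks)$, or $|x_n-y_n|>ks$. When $n>T(ks)$, the cluster meets $B(y_n,s)$ and has a point at distance at least $ks$ from $y_n$. By Beurling's estimate, a walker with $r_n\le s$ then travels farther than $ks$ from $y_n$ with probability at most $Ck^{-1/2}$. Since $\EE T(ks)=(ks)^\mu$, the expected fraction of exceptional $n$ is at most $s^{-\mu}+(k\delta)^\mu+Ck^{-1/2}$.

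Let $\Phi_\delta(\nu)$ be the supremum of $\nu(G)$ over all unions $G$ of at most $\delta^{-\beta}$ open disks of radius $\delta$. If $n$ is not exceptional and $x_n/L\in G$, then $y_n$ lies in one of $Ck^2\delta^{-\beta}$ squares determined by $G$. By the Cauchy-Schwarz inequality, any such family of squares contains at most $(Ck^2\delta^{-\beta}\sum_QV_Q^2)^{1/2}$ of the points $y_n$. The function $\Phi_\delta$ is lower semicontinuous, so Eq.~(\ref{pairs}) gives
\[
\EE\,\Phi_\delta(\nu)\le C\big(k\delta^{(\mu-\beta)/2}+k^{-1/2}+(k\delta)^\mu\big)\le C\delta^{(\mu-\beta)/6}.
\]
Thus $\sum_j\Phi_{2^{-j}}(\nu)<\infty$ almost surely. For any $j_0$, a set of Hausdorff dimension less than $\beta$ can be covered by open disks of radii $2^{-j}$, $j\ge j_0$, with at most $2^{j\beta}$ disks of radius $2^{-j}$. Its measure is at most $\sum_{j\ge j_0}\Phi_{2^{-j}}(\nu)$, which tends to zero. Letting $\beta\uparrow\mu$ proves Eq.~(\ref{null}).

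For $\mu\le1$ we use Makarov's theorem \cite{Makarov}: if $K$ is a compact connected planar set with more than one point, then $\omega_K$ vanishes on all Borel sets of Hausdorff dimension less than one. Let $\Pi_N$ be the empirical distribution of the connected sets $A_{n-1}^{r_n}/L$, $1\le n\le N$. They lie in $B(0,2R_N/L)$, so along a further subsequence $\Pi_N$ converges in law, jointly with $(\Gamma_N/L,\nu_N)$, to some $\Pi$. The fraction of these sets with diameter less than $\eta$ is at most $T(\eta L)/N$, whose mean is $\eta^\mu$. So $\Pi$ gives no weight to single points.

The map $K\mapsto\omega_K$ is weakly continuous on compact connected sets, with a point mass assigned to a single point. Continuity at single points is clear. Near any other set, Beurling's estimate shows that a path hitting one of two sets at small Hausdorff distance $\eta$ hits the other within distance $\eta^{1/2}$, except with probability $O(\eta^{1/4})$. For bounded continuous $f$, the difference
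\[
\int f\,d\nu_N-\int\Pi_N(dK)\int f\,d\omega_K
\]
is an average of $N$ bounded martingale differences and tends to zero. Therefore $\nu=\int\omega_K\,\Pi(dK)$ almost surely, and Makarov's theorem gives Eq.~(\ref{null}). This completes the proof of Eq.~(\ref{dim}).

The two notions of dimension can now be compared. For equal masses, $D_p=0$, the measure $\nu_N$ is the normalized mass distribution, and Eq.~(\ref{D}) gives $D=\mu$, as predicted in Ref.~\cite{OLS}. For $1\le\mu<3/2$ this is also the local dimension of the mass. For $\mu<1$ it is not: the mass is spread with local dimension one, however small $D$ may be.

In summary, the growth exponent of DLA with power-law radii is $1/\mu$ for $\mu\le\max\{3/2,d-1\}$. Strictly below this threshold, the largest particle fixes the size of the cluster up to a factor with an exponential tail. Planar scaling limits then have dimension $\max\{1,\mu\}$, so that every value in $(1,3/2)$ is the Hausdorff dimension of the limiting surface of an aggregate of Brownian disks. We have not proved that the scaling limit is unique, nor determined its dimension for $d\ge3$. The predicted crossover at $\mu=D_{DLA}$ and its logarithmic correction also remain open. Our results place the breakdown of Eq.~(\ref{exponent}) between $\mu_d$ and $d$.

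\end{document}
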